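\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\mathtt{r}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vh}{\mathsf{h}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bx}{\mathbin{\square}}

\title{Flips in colorful triangulations with few changes of color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the points of a convex polygon red and blue, and call a triangulation \emph{colorful} if none of its triangles is monochromatic.
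Acharya, M\"utze and Verciani proved that the flip graph of colorful triangulations has a Hamilton cycle if the color changes at least 10 times along the boundary, and they conjectured that 8 changes suffice.
We prove this conjecture, and we also settle the case of 6 changes completely.
Specifically, for colorings with at least 6 changes, the flip graph has a Hamilton cycle unless there are exactly six monochromatic blocks and at least five of them are single points.
This implies their second conjecture, on Hamilton paths for 6 changes.
Furthermore, we show that 4 changes suffice if no block is a single point.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flip} in a triangulation of a convex $N$-gon exchanges one diagonal for another.
The triangulations and the flips between them form the graph of the \emph{associahedron}.
Lucas~\cite{Lucas} showed that this graph has a Hamilton cycle for $N\geq 5$, and Hurtado and Noy~\cite{HN} found a short inductive proof.
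Huemer, Hurtado and Pfeifle~\cite{HHP} extended the result to dissections into larger polygons.

This paper is about a family of induced subgraphs of the associahedron that goes back to Sagan~\cite{Sagan}.
Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be a \emph{coloring sequence}, i.e., a sequence of positive integers of even length~$\ell$, with sum~$N$.
We divide the points of the $N$-gon into consecutive \emph{blocks} $1,\ldots,\ell$ of sizes $\alpha_1,\ldots,\alpha_\ell$, and we color the odd blocks red and the even blocks blue.
A block is \emph{long} if it has at least two points.
A triangulation is \emph{colorful} if it has no monochromatic triangle, and $\cF_\alpha$ denotes the graph of colorful triangulations under flips.
Up to isomorphism, this graph is unaffected by cyclic shifts and reversal of~$\alpha$.

\subsection{Earlier work}

Answering a question of Sagan, Acharya, M\"utze and Verciani~\cite{AMV} showed that $\cF_\alpha$ has a Hamilton cycle for the alternating coloring of $N\geq 8$ points.
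More generally, their main theorem gives a Hamilton cycle whenever $\ell\geq 10$.
They also exhibited three families without Hamilton cycles, namely $(a,b)$ with $a,b\geq 2$, $(a,1,b,1)$, and $(a,1,1,1,1,1)$; see \cite[Thms.~3--5]{AMV}.
From computations for $N\leq 11$, they conjectured that there is always a Hamilton cycle for $\ell=8$, and that there is a Hamilton path for $\ell=6$ with two exceptions~\cite[Sec.~8]{AMV}.
We are not aware of any progress on these conjectures.
The recent work of Debrohim, Sasaki and Nunes~\cite{DSN} concerns connectivity for three or more colors.

\subsection{Our results}

Our main result characterizes Hamiltonicity for all $\ell\geq 6$.
It shows that the known family of counterexamples is the only one.

\begin{theorem}
\label{thm:main}
Let $\alpha$ be a coloring sequence of length $\ell\geq 6$.
The graph $\cF_\alpha$ has a Hamilton cycle if and only if $\alpha$ is not a cyclic shift of $(a,1,1,1,1,1)$ for any $a\geq 1$.
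\end{theorem}

In particular, the first conjecture holds, and the bound $\ell\geq 8$ in it is best possible.
The graph $\cF_{(a,1,1,1,1,1)}$ has a Hamilton path for $a\notin\{1,3\}$ by \cite[Thm.~5]{AMV}, so the second conjecture follows as well.

\begin{corollary}
For $\ell\geq 6$, the graph $\cF_\alpha$ has a Hamilton path unless $\alpha$ is a cyclic shift of $(1,1,1,1,1,1)$ or $(3,1,1,1,1,1)$.
\end{corollary}

For $\ell=4$ we prove that every obstruction involves a block that is a single point.

\begin{theorem}
\label{thm:four}
If $\alpha_1,\alpha_2,\alpha_3,\alpha_4\geq 2$, then $\cF_{(\alpha_1,\alpha_2,\alpha_3,\alpha_4)}$ has a Hamilton cycle.
\end{theorem}

Consequently, if all blocks are long, then $\cF_\alpha$ has a Hamilton cycle if and only if $\ell\geq 4$.
We do not settle the case of four blocks that are not all long.
This leaves $O(N^2)$ coloring sequences on $N$ points undecided, compared to $\Theta(N^7)$ before.

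\subsection{Outline of this paper}

From~\cite{AMV} we take the partition of $\cF_\alpha$ into hypercubes of dimension $\ell/2-1$, and the idea of gluing cycles in these cubes along a spanning tree.
In Section~\ref{sec:prelim} we describe the flips between the cubes in terms of words, and we construct suitable spanning trees.
This quickly gives the case $\ell\geq 8$ in Section~\ref{sec:eight}.
For $\ell=6$ and $\ell=4$ the cubes are only 4-cycles and single edges, and most of the work goes into these two cases, in Sections~\ref{sec:six} and~\ref{sec:four}.
Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\ell\geq 4$, block numbers are taken modulo~$\ell$, and $a_z:=\alpha_z-1$.
We write $\varepsilon$ for the empty word and $G\bx H$ for the Cartesian product of two graphs.

\subsection{Configurations}

Each triangle of a colorful triangulation has exactly one monochromatic edge.
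As observed in~\cite[Sec.~3]{AMV}, deleting the monochromatic diagonals leaves $q:=\ell/2-1$ quadrangles, whose points alternate in color, and one triangle on each monochromatic boundary edge.
Now contract every block to a single point.
The quadrangles form a quadrangulation~$R$ of the $\ell$-gon, and the triangles collapse onto edges of~$R$.
Those that collapse onto an edge~$uv$ form a strip.
We record this strip as a word $w_{uv}$ over $\{u,v\}$, writing for each triangle the block that contains two of its points.
Each end of the word faces a quadrangle or the outside.
For a boundary edge of~$R$, the outer end is the \emph{bottom} and the other end is the \emph{top}, and we write the word from bottom to top.

A \emph{configuration} on~$R$ is any choice of such words with $a_z$ letters~$z$ in total, for every~$z$.
It comes from exactly one dissection: walk around~$z$ through the incident words and quadrangles, and advance to the next point of block~$z$ at every letter~$z$.
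A colorful triangulation is thus a configuration together with a \emph{color} for each quadrangle, namely the color of its diagonal.
The following operations are flips.
\begin{itemize}[leftmargin=8mm]
\item A \emph{recoloring} changes the color of one quadrangle.
\item A \emph{swap} exchanges two adjacent distinct letters of a word.
\item Let $uv$ and $uv'$ be edges of a quadrangle~$Q$. A \emph{move} takes a letter~$u$ from the end of~$w_{uv}$ facing~$Q$ to the end of~$w_{uv'}$ facing~$Q$. This requires the diagonal~$vv'$, i.e., the color of~$Q$ must be opposite to the color of~$u$.
\item Let $p_1p_2p_3p_4$ and $p_4p_5p_6p_1$ be quadrangles with $w_{p_1p_4}=\varepsilon$ and with diagonals $p_2p_4$ and~$p_5p_1$. A \emph{rotation} replaces $p_1p_4$ by $p_2p_5$, keeping all diagonals and all other words.
\end{itemize}

Let $\cF(R)$ be the subgraph of $\cF_\alpha$ induced by the triangulations with quadrangulation~$R$.
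Let $\cK(R)$ be the graph of configurations on~$R$ under swaps and moves, ignoring colors.
We refer to configurations as \emph{nodes} and to triangulations as \emph{vertices}.
The vertices belonging to a node~$C$ span a $q$-dimensional hypercube~$[C]$.
A swap $CC'$ has a \emph{copy} in $\cF(R)$ at every vertex of the cube.
A move has a copy at every vertex of one facet, and we call this facet its \emph{label}.

\subsection{Gluing cycles}

Given vertex-disjoint cycles, a \emph{bridge} is a 4-cycle with two opposite edges on two different ones of them.
As in~\cite{AMV}, these two edges are called \emph{shortcuts}.
Exchanging the shortcuts for the other two edges of the bridge merges the two cycles.
Repeating this gives the following standard fact, which we refer to as \emph{gluing}:
if a set of bridges forms a tree on the given cycles, and all their shortcuts are distinct, then the exchanges produce a single cycle on the same vertices.

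We need two results from the literature.

\begin{lemma}[\cite{Dvorak}]
\label{lem:cube}
In a hypercube of dimension $q\geq 2$, any set of at most $2q-3$ edges that form vertex-disjoint paths lies on a Hamilton cycle.
\end{lemma}

For $m,m'\geq 1$, let $M(m,m')$ be the graph under swaps of all words with $m$ copies of one letter and $m'$ copies of another.
The two words in which equal letters are consecutive are called \emph{extremal}.
They have degree~1, and we call their edges \emph{pendant swaps}.
Pruesse and Ruskey proved the next lemma for the linear extensions of any poset under adjacent transpositions; we only need the case of two disjoint chains.

\begin{lemma}[\cite{PR}]
\label{lem:prism}
The graph $M(m,m')\bx K_2$ has a Hamilton cycle.
\end{lemma}

Extremal words give vertices of degree~2 in this product.
Hence every Hamilton cycle contains both copies of each pendant swap, and the $K_2$-edge at each extremal word.

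If $D$ is an even cycle, then $D\bx K_2$ has two \emph{zigzag cycles}, which use all $K_2$-edges and take the edges of~$D$ alternately from the two layers.
They are Hamilton cycles, and each copy of an edge of~$D$ lies on one of them.

\subsection{Spanning trees}

Fix a block~$z$ with $a_z\geq 1$, and fix the arrangement of all letters other than~$z$.
Walk around~$z$, from the bottom of one of its boundary words to the bottom of the other.
Let $o_1,\ldots,o_d$ be the other letters and the quadrangles that we meet, called \emph{obstacles}.
The letters~$z$ can be distributed arbitrarily before, between and after the obstacles.
Letting one of them cross an obstacle is a swap or a move.

The \emph{track tree} on these distributions is rooted at the one with all letters~$z$ before~$o_1$.
The parent of any other distribution is obtained by taking the first~$z$ that comes after~$o_1$ back across one obstacle.
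The following properties are immediate.
\begin{enumerate}[label=(T\arabic*),leftmargin=12mm]
\item The root has one child, and the distribution with all letters~$z$ after~$o_d$ is a leaf.
\item If the edge from a node to its parent crosses~$o_j$, then the node has at most two child edges, one crossing~$o_1$ and one crossing~$o_{j+1}$. The latter exists only if there is exactly one~$z$ between $o_j$ and~$o_{j+1}$.
\end{enumerate}
The same rule gives a spanning tree of $M(m,m')$ of maximum degree at most~3, rooted at either extremal word.

The next lemma is a rooted refinement of the tree construction in~\cite[Sec.~3.2]{AMV}, which in turn builds on~\cite{HN}.

\begin{lemma}
\label{lem:tree}
Let $C_0$ be a configuration on~$R$ in which, for each~$z$, all letters~$z$ lie in a single boundary word that contains no other letter.
Then $\cK(R)$ has a spanning tree rooted at~$C_0$ in which the root has at most one child, every node has at most two children, and no two child edges of a node are moves with the same label.
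\end{lemma}

\begin{proof}
We insert the letters one block at a time, starting from a single node.
Let $S$ be the tree before the letters~$z$ are inserted.
Each node~$C$ of~$S$ has two extreme extensions, with all letters~$z$ at the bottom of $w_{z,z+1}$ or at the bottom of~$w_{z-1,z}$.
Every edge of~$S$ lifts to extensions of either kind, and moves keep their labels.

Replace each~$C$ by a track tree.
Root it at the extension of the kind prescribed by~$C_0$ if $C$ has even depth, and at the other one if $C$ has odd depth.
The opposite extension is a leaf by~(T1), and we join it to the roots of the track trees of the children of~$C$.
Two child edges inside a track tree cross different obstacles by~(T2), so all claims are preserved.
\end{proof}

\section{At least eight blocks}
\label{sec:eight}

\begin{lemma}
\label{lem:eight}
If $\ell\geq 8$, then $\cF_\alpha$ has a Hamilton cycle.
\end{lemma}

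\begin{proof}
For each~$R$, take the tree from Lemma~\ref{lem:tree} whose root has $w_{z,z+1}=z^{a_z}$ for all~$z$.
The graph of quadrangulations of the $\ell$-gon under replacing one inner edge has a Hamilton path~\cite{HHP}.
Along this path, consecutive roots are related by rotations.
This gives one tree on all configurations, of maximum degree at most~3.

For each tree edge we choose a bridge between the two cubes.
A rotation is possible on a face of dimension~$q-2\geq 1$, and any edge of that face can serve as the shortcut.
For $q=3$ the choice is forced, but different rotations at the same node have different faces.
For $q\geq 4$ we choose greedily along the path.
In both cases the at most two shortcuts at each root are distinct.

We treat the remaining tree edges from the roots downwards.
When we reach an edge, no shortcut has been chosen at the child, and at most two at the parent.
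Any edge of a certain facet can be used, and this facet contains a 4-cycle.
So we can choose an edge that differs from the earlier ones, and that avoids their common vertex if they have one.
In the end, each cube has at most three shortcuts, and they form vertex-disjoint paths.
Lemma~\ref{lem:cube} gives a Hamilton cycle of the cube through them, and gluing completes the proof.
\end{proof}

\section{Six blocks}
\label{sec:six}

In this section $\ell=6$.
There are three quadrangulations $R_1,R_2,R_3$, with inner edges $14$, $25$ and~$36$, respectively.
Each cube~$[C]$ is a 4-cycle, whose vertices and edges we call \emph{corners} and \emph{sides}.
The label of a move is a side.
A corner is \emph{bicolored} if the two quadrangles have different colors, so each side has exactly one bicolored corner.
If the inner word is empty, then rotations connect the bicolored corners as follows:
\begin{equation}
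\label{eq:rot}
\begin{aligned}
&R_1\leftrightarrow R_2 \text{ with diagonals } 24,15,\\
&R_2\leftrightarrow R_3 \text{ with diagonals } 35,26,\\
&R_3\leftrightarrow R_1 \text{ with diagonals } 46,13.
\end{aligned}
\end{equation}

To \emph{join} two adjacent nodes \emph{by} a side~$L$ means to use the bridge that has the side~$L$ of both cubes as its shortcuts.
For a move, $L$ must be its label.
For a swap we may choose any side, which we then also call its label.
A tree in $\cK(R)$ is \emph{properly labeled} if edges sharing a node have different labels.
Gluing along such a tree gives a cycle through all its cubes, as in the argument of Batagelj and Pisanski~\cite{BP} for the product of a tree and a cycle.
This cycle contains every unused side, and the copies of each tree edge at both corners of its label.

\subsection{Two consecutive long blocks}

Suppose that blocks~1 and~2 are long.
Consider the configurations in which $w_{12}$ contains all letters~1 and~2, and $w_{z,z+1}=z^{a_z}$ for $z=3,\ldots,6$.
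For $\{u,v\}=\{1,2\}$, let $e_v$ be the pendant swap among them at $w_{12}=v^{a_v}u^{a_u}$.

\begin{lemma}
\label{lem:adj}
Let $\{u,v\}=\{1,2\}$, and let $v$ have degree~2 in~$R$.
Let $Q$ be the quadrangle containing~$uv$, and let $Q'$ be the other one.
Then $\cF(R)$ has a Hamilton cycle that contains the copies of~$e_v$ at both bicolored corners, and the copy of~$e_u$ at the corner where $Q$ has the color of~$v$ and $Q'$ has the color of~$u$.
\end{lemma}

\begin{proof}
Put $w:=w_{12}$, $a:=a_u$ and $b:=a_v$.
Let $X$ and $Y$ be the sides on which $Q$ and~$Q'$, respectively, have the color of~$v$, and let $\oX$ and~$\oY$ be the opposite sides.
Thus $u$ crosses~$Q$ with label~$X$ and $Q'$ with label~$Y$, and $v$ crosses~$Q$ with label~$\oX$.

A \emph{base} is a configuration on~$R$ with no letter~$v$, with $a-1$ letters~$u$, and with the given numbers of all other letters.
For a base~$B$, insert one~$u$ at the bottom of~$w$, and let $i\geq 1$ be the resulting number of letters~$u$ in~$w$.
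Then insert the letters~$v$ in all possible ways, and let $S(B)$ be their track tree, starting from the bottom of~$w$.
The obstacles $o_1,\ldots,o_i$ are letters~$u$, we have $o_{i+1}=Q$, and all later obstacles are letters.
The root $H(B)$ has $w=v^bu^i$, and its only child $H'(B)$ has $w=v^{b-1}uvu^{i-1}$.
The trees $S(B)$ partition the nodes that have a letter~$u$ in~$w$.

\emph{Step 1: Labeling $S(B)$.}
Edges crossing $o_{i+1}$ have label~$\oX$.
Edges crossing $o_i,o_{i-1},\ldots,o_2$ get the labels $X,\oX,X,\ldots$, and edges crossing $o_{i+2},o_{i+3},\ldots$ get the labels $Y,\oX,Y,\ldots$.
For an edge crossing~$o_1$, let $g\geq 1$ be the number of letters~$v$ between $o_1$ and~$o_2$ in the child.
The edge gets the label~$\oY$ if $g$ is odd.
If $g$ is even, it gets the one of $X,\oX$ that is not used for~$o_2$.
By~(T2) this labeling is proper.
Moreover, the child edges of $H'(B)$ have labels in $\{X,\oX\}$, and if $i=1$, then $X$ is unused at all nodes in which $u$ is on top of~$w$.

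\emph{Step 2: Attaching the other nodes.}
Consider a node with no~$u$ in~$w$.
Walk around~$u$ starting from~$w$, and define the parent by taking the first~$u$ back across one obstacle.
Each node gets at most one child in this way.
So these nodes form paths, with one path attached to each node that has $i=1$ and $u$ on top of~$w$.
The attaching edge has label~$X$.
Along the rest of the path we alternate between $Y$ and~$\oY$, in such a way that the crossing of~$Q'$, if there is one, gets~$Y$.

For each base with $i=1$ we make one change.
The path attached to $H(B)$ starts at a node with $w=v^b$.
Moving one~$v$ across~$Q$ leads from this node to the first node of another path attached to~$S(B)$.
We use this edge instead of the edge to~$H(B)$.
Its label~$\oX$ is unused at both ends.

We now have a properly labeled tree for each base, and these trees partition~$\cK(R)$.
In each of them, $H(B)$ is a leaf.
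Remove this leaf and glue along the rest.
The resulting cycle contains the sides $Y$ and~$\oY$ of~$[H'(B)]$.
Replace each of the two by the path of length~3 through the corresponding side of~$[H(B)]$.
This gives a cycle $Z(B)$ that contains all four copies of the swap $H(B)H'(B)$.

\emph{Step 3: Gluing the cycles $Z(B)$.}
Apply Lemma~\ref{lem:tree} to the bases, with the root~$B_0$ given by $w=u^{a-1}$ and $w_{z,z+1}=z^{a_z}$ for $z=3,\ldots,6$.
An edge $BB'$ of this tree lifts to edges $H(B)H(B')$ and $H'(B)H'(B')$ of the same kind.
Hence each corner at which $BB'$ has a copy gives a bridge between $Z(B)$ and~$Z(B')$.
It remains to choose these corners so that they are distinct at every base.
For the edge at the root, choose a corner that is not bicolored, and then proceed downwards.
Two child edges of a base can use two different sides.
These sides cover at least three corners, so we can pick distinct corners from them that differ from the corner of the parent edge.

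Gluing gives a Hamilton cycle of $\cF(R)$.
It contains the two bicolored copies of $e_v=H(B_0)H'(B_0)$.
If $a=b=1$, then $e_u=e_v$ and we are done.
Otherwise, $e_u$ is a different edge of~$S(B_0)$, namely the parent edge of the node with $w=u^av^b$.
It crosses~$o_a$, so its label is $X$ or~$\oY$.
In both cases its copy at the common corner of $X$ and~$\oY$ lies on the cycle.
\end{proof}

\begin{lemma}
\label{lem:caseA}
If two consecutive blocks are long, then $\cF_\alpha$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
We may assume that these are blocks~1 and~2.
Apply Lemma~\ref{lem:adj} with $v=2$ to $R_1$ and~$R_3$, and with $v=1$ to~$R_2$.
By~\eqref{eq:rot}, the copies of~$e_2$ with diagonals $46,13$ give a bridge between the cycles for $R_3$ and~$R_1$.
The copies of~$e_1$ with diagonals $35,26$ give a bridge between the cycles for $R_2$ and~$R_3$.
\end{proof}

\subsection{Products of two combs}

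Suppose that there are exactly two long blocks, that both have degree~2 in~$R$, and that they lie in different quadrangles.
Then $\cF(R)$ is the following graph $W(m,n)$, where $m,n\geq 2$ are the sizes of these blocks.
For each column $i=1,\ldots,m$ and row $j=1,\ldots,n$ there is a 4-cycle $(\vc_{ij},\vh_{ij},\vp_{ij},\vv_{ij})$.
Horizontally adjacent 4-cycles are connected by a $\vc\vc$-edge and an $\vh\vh$-edge, and vertically adjacent ones by a $\vc\vc$-edge and a $\vv\vv$-edge.
This is the Cartesian product of two combs.

\begin{lemma}
\label{lem:comb}
For all $m,n\geq 2$, the graph $W(m,n)$ has
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item a Hamilton cycle with an $\vh\vh$-edge in row~1 and a $\vv\vv$-edge in column~1;
\item a Hamilton path from $\vp_{22}$ to a $\vc$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(ii) it suffices to find a Hamilton cycle with the following property:
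\begin{center}
$(*)$\quad both neighbors of $\vc_{22}$ on the cycle are $\vc$-vertices.
\end{center}
Indeed, deleting the edge $\vp_{22}\vv_{22}$ then gives a Hamilton path from $\vp_{22}$ to~$\vv_{22}$.
Add the edge $\vv_{22}\vc_{22}$, and delete the edge from $\vc_{22}$ to its successor on the path.

In $W(2,n)$, join the two nodes of each row by the side~$\vc\vh$, and join consecutive rows by the side~$\vc\vv$, alternating between the two columns.
We call the resulting Hamilton cycle a \emph{snake}.
For $n=2$, the snake that starts in column~1 satisfies~(i), and the other one satisfies~$(*)$.
For $n\geq 3$, the snake that starts in column~1 satisfies both, and every snake has a vertical $\vc\vc$-edge in each column.

Now let $n\geq 3$, and consider a Hamilton cycle of $W(m,n)$ with a vertical $\vc\vc$-edge in the last column.
One of the two snakes on two further columns contains the parallel $\vc\vc$-edge.
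Gluing gives a Hamilton cycle of $W(m+2,n)$, again with a vertical $\vc\vc$-edge in the last column.
This step only exchanges $\vc\vc$-edges, so it preserves (i) and~$(*)$.
Together with the transposed construction, it proves the lemma if $m$ or~$n$ is even.

If both are odd, then we start from the following Hamilton cycle of $W(3,3)$, where $\vp_{ij}$ is to be inserted between $\vh_{ij}$ and~$\vv_{ij}$:
\begin{multline*}
\vc_{11},\vh_{11},\vv_{11},\vv_{12},\vh_{12},\vh_{22},\vv_{22},\vv_{23},\vh_{23},\vh_{13},\vv_{13},\vc_{13},\vc_{12},\vc_{22},\\
\vc_{23},\vc_{33},\vh_{33},\vv_{33},\vv_{32},\vh_{32},\vc_{32},\vc_{31},\vv_{31},\vh_{31},\vh_{21},\vv_{21},\vc_{21}.
\end{multline*}
It satisfies (i) and~$(*)$.
We add pairs of columns starting from the edge $\vc_{31}\vc_{32}$, and then pairs of rows starting from the edge $\vc_{23}\vc_{33}$.
\end{proof}

For the rest of this section, $Q=1234$ and $Q'=4561$ are the quadrangles of~$R_1$.
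We write $X$ and~$Y$ for the sides on which $Q$ and~$Q'$, respectively, are blue, and $\oX$ and~$\oY$ for the opposite sides.

\subsection{Long blocks of one color}

\begin{lemma}
\label{lem:red}
Suppose that blocks~1 and~3 are long and that no blue block is long.
Let $C$ be a node of $\cK(R_1)$ with all letters~1 in~$w_{12}$, and let $e$ be a move of a letter~3 at~$C$.
Then $\cF(R_1)$ has a Hamilton cycle through the bicolored copy of~$e$.
If $e'$ is a move of a letter~5 at~$C$, then the cycle can be chosen to contain the bicolored copy of~$e'$ as well.
\end{lemma}

\begin{proof}
A node is determined by the numbers $s$ and~$t$ of letters~1 in $w_{12}$ and~$w_{61}$, where $s+t\leq a_1$, the number~$j$ of letters~3 in~$w_{23}$, and the number~$k$ of letters~5 in~$w_{56}$.
Changing $s$ or~$j$ by one is a move with label~$X$, and changing $t$ or~$k$ by one is a move with label~$Y$.
We first fix~$k$ and write nodes as $(s,t,j)$.

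For $t<a_1$, the nodes with this value of~$t$ form an $(a_1-t+1)\times(a_3+1)$ grid~$G_t$, with both dimensions at least~2.
This grid has a cycle~$D_t$ that contains the entire boundary line $s=a_1-t$ and visits all nodes, except that it misses $(0,t,0)$ if both dimensions are odd.
Take a zigzag cycle in $D_t\bx X$, and replace the side~$X$ of every node by the other three sides.
The resulting cycle covers the cubes of~$D_t$ and contains all their sides~$Y$.
If $k$ has the same value as in~$C$, then $e$ lies on~$D_0$, and we choose the zigzag cycle through its bicolored copy.

We now glue these cycles and the remaining cubes.
\begin{itemize}[leftmargin=8mm]
\item For $t\leq a_1-2$, join $(1,t,j)$ and $(1,t+1,j)$ by~$Y$, where $j=t\bmod 2$.
\item If $D_t$ misses $(0,t,0)$, then join this node to $(0,t+1,0)$ by~$Y$. The latter lies on~$D_{t+1}$.
\item Join $(0,a_1,j)$ to $(0,a_1-1,j)$ by~$Y$ for all $j\geq 1$, and join $(0,a_1,0)$ to $(0,a_1,1)$ by~$X$.
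\end{itemize}
No side is used twice, so we obtain one cycle for each~$k$.
It still contains the side~$Y$ at all nodes $(a_1,0,j)$.
We use these to join the cycles for $k$ and~$k+1$, alternating between two values of~$j$.
We can arrange that one of these joins is along~$e'$.
\end{proof}

\begin{lemma}
\label{lem:caseB}
If at least two blocks are long and all long blocks have the same color, then $\cF_\alpha$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
We may assume that blocks~1 and~3 are long.
We claim that $\cF(R_2)$ has a Hamilton cycle through the bicolored copies of two moves with empty inner word: a move~$e$ of a letter~3 with all letters~1 in~$w_{12}$, and a move~$e'$ of a letter~1 with all letters~3 in~$w_{23}$.
If block~5 is not long, then this is Lemma~\ref{lem:comb}~(i).
If it is long, then apply Lemma~\ref{lem:red} with the blocks $5,3,1$ in the roles of $1,3,5$, to the node with $w_{12}=1^{a_1}$, $w_{23}=3^{a_3}$ and $w_{45}=5^{a_5}$.

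The bicolored copies of $e$ and~$e'$ have the diagonals $24,15$ and $35,26$, respectively.
By~\eqref{eq:rot}, rotations take them to bicolored copies of moves in $\cF(R_1)$ and~$\cF(R_3)$.
Lemma~\ref{lem:red} gives Hamilton cycles of these two graphs through them, where for~$R_3$ we exchange the roles of blocks 1 and~3.
Gluing the three cycles completes the proof.
\end{proof}

\subsection{Two opposite long blocks}

\begin{lemma}
\label{lem:caseC}
If the long blocks are exactly 1 and~4, then $\cF_\alpha$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
We write a node of $\cK(R_1)$ as $(t,t',w)$, where $t$ is the number of letters~1 in~$w_{61}$, $t'$ is the number of letters~4 in~$w_{45}$, and $w=w_{14}$ is read from~$Q'$ to~$Q$.
Appending 1 or~4 to~$w$ is a move with label $X$ or~$\oX$, respectively.
Decreasing~$t$ and prepending~1 is a move with label~$Y$, and decreasing~$t'$ and prepending~4 is a move with label~$\oY$.
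For $t<a_1$ and $t'<a_4$, the \emph{slice} $S(t,t')$ consists of all nodes with these two values.

\emph{Step 1: A cycle through $\cF(R_2)$, $\cF(R_3)$ and one slice.}
The slice $S^*:=S(a_1-1,a_4-1)$ has five nodes, with the words $\varepsilon,1,4,14,41$.
Writing the colors of $Q$ and~$Q'$ as subscripts, its cubes are covered by the path
\begin{multline*}
\varepsilon_{\tb\tr},\ \varepsilon_{\tr\tr},\ 4_{\tr\tr},\ 4_{\tr\tb},\ 4_{\tb\tb},\ 4_{\tb\tr},\ 41_{\tb\tr},\ 41_{\tb\tb},\ 41_{\tr\tb},\ 41_{\tr\tr},\\
14_{\tr\tr},\ 14_{\tb\tr},\ 14_{\tb\tb},\ 14_{\tr\tb},\ 1_{\tr\tb},\ 1_{\tr\tr},\ 1_{\tb\tr},\ 1_{\tb\tb},\ \varepsilon_{\tb\tb},\ \varepsilon_{\tr\tb}.
\end{multline*}
It contains the sides $Y$ and~$\oY$ at~$\varepsilon$, and the side~$Y$ at~$14$.

Both $\cF(R_2)$ and $\cF(R_3)$ are copies of $W(\alpha_1,\alpha_4)$, where the node in column~$i$ and row~$j$ has $w_{12}=1^{i-1}$ and $w_{34}=4^{j-1}$.
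In both copies the $\vc$-vertices have the diagonals $35,26$, so corresponding $\vc$-vertices are adjacent by~\eqref{eq:rot}.
Likewise, the two vertices~$\vp_{22}$ are adjacent to $\varepsilon_{\tb\tr}$ and~$\varepsilon_{\tr\tb}$, respectively.
Hence two copies of the path from Lemma~\ref{lem:comb}~(ii) close the path above to a cycle.

\emph{Step 2: The other slices.}
In a slice $S(t,t')\neq S^*$, group the nodes by the numbers $(m,m')$ of letters 1 and~4 in~$w$.
If $mm'=0$, then the group is a single node, and we take its 4-cycle.
Otherwise, the vertices of the group induce $(M(m,m')\bx K_2)\bx K_2$, where the last factor is the color of~$Q'$.
We take a zigzag cycle over a Hamilton cycle from Lemma~\ref{lem:prism}.
It contains the sides $X$ and~$\oX$ at all nodes, and we can prescribe one side $Y$ or~$\oY$ at an extremal word.
If $t=a_1-1$, then $m=1$, and we prescribe~$Y$ at $1\,4^{m'}$.
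If $t'=a_4-1$, then $m'=1$, and we prescribe~$\oY$ at $4\,1^m$.
Outside of~$S^*$ at most one of these cases occurs.

We glue the groups along the following moves, whenever they exist: append~1 to $\varepsilon$ and to $1^m4^{m'}$ for $m\geq 0$, $m'\geq 1$, and append~4 to $1^m$ and to $4^{m'}1$ for $m,m'\geq 1$.
These moves form a tree on the groups.
No side is used twice, as we never append a letter to a word that ends in the same letter.

\emph{Step 3: Gluing everything.}
For each slice $S(t,t')\neq S(0,0)$, including~$S^*$, join $(t,t',\varepsilon)$ to $(t-1,t',1)$ by~$Y$ if $t\geq 1$, and to $(0,t'-1,4)$ by~$\oY$ if $t=0$.
It remains to attach the nodes with $t=a_1$ or $t'=a_4$.
For $t'\leq a_4-2$, join each node $(a_1,t',4^{m'})$ to $(a_1-1,t',1\,4^{m'})$ by~$Y$.
For $t\leq a_1-2$, join each node $(t,a_4,1^m)$ to $(t,a_4-1,4\,1^m)$ by~$\oY$.
The last five nodes form the path
\[
(a_1,a_4-1,\varepsilon),\ (a_1,a_4-1,4),\ (a_1,a_4,\varepsilon),\ (a_1-1,a_4,1),\ (a_1-1,a_4,\varepsilon)
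\]
with labels $\oX,\oY,Y,X$.
We glue along this path, and join its second node by~$Y$ to the node of~$S^*$ with the word~$14$.
All sides used in this step are present and distinct, so we obtain a Hamilton cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\ell\geq 8$ is Lemma~\ref{lem:eight}, so let $\ell=6$.
If at most one block is long, then there is no Hamilton cycle by~\cite[Thm.~5]{AMV}.
Otherwise, either two consecutive blocks are long, or the set of long blocks is a cyclic shift of $\{1,3\}$, $\{1,3,5\}$ or $\{1,4\}$.
These cases are covered by Lemmas~\ref{lem:caseA}, \ref{lem:caseB} and~\ref{lem:caseC}.
\end{proof}

\section{Four blocks}
\label{sec:four}

Now let $\ell=4$ and $a_1,\ldots,a_4\geq 1$.
There is only one quadrangle, so each configuration~$C$ gives two vertices $C^\tr$ and~$C^\tb$.
The letters 1 and~3 move at blue vertices, and the letters 2 and~4 move at red vertices.
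We abbreviate $w_z:=w_{z,z+1}$, and we let $x_z$ be the number of letters~$z$ in~$w_z$.
The vertices with a given vector $(x_1,\ldots,x_4)$ induce a \emph{fiber}.
The word~$w_z$ is \emph{mixed} if it contains both letters, i.e., if $x_z\geq 1$ and $x_{z+1}<a_{z+1}$.
A fiber is the product of~$K_2$ and one graph $M(m,m')$ for each mixed word.

Suppose that we have chosen a mixed word~$w_z$ of a fiber, called the \emph{main word}, and one of its extremal values~$E$.
A \emph{port} is an edge of the fiber that performs the pendant swap at~$E$ in~$w_z$.
There is one port for each color and each choice of the other words.

\begin{lemma}
\label{lem:fiber}
The fiber has a Hamilton cycle through all ports.
In addition, we may prescribe one edge~$f$ with $w_z=E$ at both ends, provided that $f$ is a pendant swap in another word, or a recoloring at a node whose mixed words are all extremal.
\end{lemma}

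\begin{proof}
We use induction on the number of mixed words.
For one mixed word, this is Lemma~\ref{lem:prism} and the remark after it.
Otherwise, the fiber is $M\bx G$, where $M$ is the factor for~$w_z$.
By induction, $G$ has a Hamilton cycle~$D$ through the projection of~$f$.
It has even length at least~4, so it has a perfect matching~$P$ containing this projection.

Take the track tree of~$M$ rooted at~$E$, and delete~$E$.
The child~$E'$ of~$E$ now has degree at most~2, and all other nodes have degree at most~3.
So we can greedily assign edges of~$D$ to the tree edges such that incident tree edges get different ones, and the tree edges at~$E'$ get edges outside of~$P$.
Glue the copies of~$D$ along the tree, using the assigned edges as shortcuts.
Finally, replace each edge of~$P$ in the copy at~$E'$ by the path of length~3 through the same edge in the copy at~$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
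We may assume that $a_1$ is the largest of $a_1,\ldots,a_4$.
The vertices with a fixed value of~$x_3$ form a \emph{layer}.
We first construct a Hamilton cycle in each layer with $x_3<a_3$, writing $F(x_1,x_2,x_4)$ for its fibers.
We choose the main words as follows.
\begin{center}
\begin{tabular}{lll}
Fiber & Main word & Top letter of $E$ \\ \hline
$x_2\geq 1$ & $w_2$ & 2 \\
$x_2=0$, $x_1\geq 1$ & $w_1$ & 1 \\
$x_1=x_2=0$, $x_4\geq 1$ & $w_4$ & 1 \\
$x_1=x_2=x_4=0$, $x_3\geq 1$ & $w_3$ & 3
\end{tabular}
\end{center}
This covers all fibers except $F(0,0,0)$ for $x_3=0$, which has a single node~$O$.
In all other fibers we take cycles from Lemma~\ref{lem:fiber}, with additional edges prescribed below.

\emph{Step 1: Bridges inside a layer.}
A move between two fibers with the same main word takes ports to ports if it does not affect the main word, or if it puts another copy of the top letter of~$E$ on top of it.
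This gives the bridges (a)--(d) below, for all values of the parameters for which both fibers exist.
\begin{enumerate}[label=(\alph*),leftmargin=10mm]
\item For $(x_1,x_2)\neq(0,0)$ and $x_4\geq 1$, connect $F(x_1,x_2,x_4)$ and $F(x_1+1,x_2,x_4)$ by blue ports. The top of~$w_4$ is~1 in the first fiber and~4 in the second.
\item For $(x_1,x_2)\neq(0,0)$, connect $F(x_1,x_2,0)$ and $F(x_1,x_2,1)$ by red ports. The top of~$w_4$ is~4 in the second fiber.
\item For $x_4\geq 1$, connect $F(1,x_2,x_4)$ and $F(1,x_2,x_4+1)$ by red ports. The top of~$w_4$ is~1 in the first fiber and~4 in the second.
\item For $x_2\geq 1$, connect $F(1,x_2,a_4)$ and $F(1,x_2+1,a_4)$ by red ports in which the top of~$w_4$ is~1. The top of~$w_1$ is~2 in the first fiber and~1 in the second.
\item For $x_4\geq 1$, take a red port of $F(0,0,x_4)$, and move a letter~2 to obtain an edge of $F(0,1,x_4)$. Prescribe this edge as~$f$, and connect the two fibers by these edges.
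\end{enumerate}
Cases (c) and~(d) only arise if $a_1\geq 2$, so $w_4$ does contain a letter~1 there.
The stated colors and top letters show that all shortcuts are distinct.
The bridges form two trees.
One spans the fibers with $x_2=0$ and $x_1\geq 1$, and the other spans all remaining fibers except $F(0,0,0)$.

\emph{Step 2: The layers with $1\leq x_3<a_3$.}
Here $a_1\geq a_3\geq 2$.
We connect $F(0,0,0)$ to $F(0,1,0)$ as in~(e).
Furthermore, moving a letter~1 takes a blue port of $F(0,0,1)$ to a pendant swap in the word~$w_4$ of $F(1,0,1)$, with $w_1=E$.
We prescribe this edge as~$f$, and obtain a bridge between the two trees.
Gluing gives a Hamilton cycle of the layer.

\emph{Step 3: The layer $x_3=0$.}
Consider the following nodes, in which $w_3$ consists of the remaining letters~4.
\[
\begin{array}{c|lll|c}
 & w_1 & w_2 & w_4 & \text{fiber} \\ \hline
O   & 2^{a_2}       & 3^{a_3}    & 1^{a_1}       & F(0,0,0) \\
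C_1 & 2^{a_2}\,1    & 3^{a_3}    & 1^{a_1-1}     & F(1,0,0) \\
C_2 & 2^{a_2}\,1    & 3^{a_3}    & 1^{a_1-1}\,4  & F(1,0,1) \\
C_3 & 2^{a_2-1}\,12 & 3^{a_3}    & 1^{a_1-1}\,4  & F(1,0,1) \\
C_4 & 2^{a_2-1}\,1  & 3^{a_3}\,2 & 1^{a_1-1}\,4  & F(1,1,1) \\
C_5 & 2^{a_2-1}     & 3^{a_3}\,2 & 1^{a_1-1}\,41 & F(0,1,1) \\
C_6 & 2^{a_2}       & 3^{a_3}    & 1^{a_1-1}\,41 & F(0,0,1) \\
C_7 & 2^{a_2}       & 3^{a_3}    & 1^{a_1}\,4    & F(0,0,1)
\end{array}
\]
They give the 12-cycle
\[
Z:=(O^\tr,O^\tb,C_1^\tb,C_1^\tr,C_2^\tr,C_3^\tr,C_4^\tr,C_4^\tb,C_5^\tb,C_5^\tr,C_6^\tr,C_7^\tr).
\]
We omit the bridge~(b) between $F(1,0,0)$ and $F(1,0,1)$, the bridge~(a) between $F(0,1,1)$ and $F(1,1,1)$, and the bridge~(e) between $F(0,0,1)$ and $F(0,1,1)$.
This leaves five trees, each containing one of these five fibers.
We claim that the cycles in the five fibers can be chosen to contain the edges
\begin{equation}
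\label{eq:five}
C_1^\tb C_1^\tr,\quad C_2^\tr C_3^\tr,\quad C_4^\tr C_4^\tb,\quad C_5^\tb C_5^\tr,\quad C_6^\tr C_7^\tr,
\end{equation}
and that none of these edges is a shortcut.

The first and third edge can be prescribed as~$f$.
The second is the port freed by the omitted bridge~(b).
The fifth is a pendant swap in a fiber that has only one mixed word and no remaining bridge.
For the fourth we replace the cycle in $F(0,1,1)$ by the following one.
The values of~$w_4$ in this fiber form a path.
For each of them, Lemma~\ref{lem:prism} gives a cycle on all values of~$w_2$ and both colors, which contains both ports and the recoloring at $w_2=3^{a_3}\,2$.
Glue these cycles along the path, using blue and red ports alternately, and starting with blue at $w_4=1^{a_1}\,4$.
The result contains $C_5^\tb C_5^\tr$ and the red port with $w_4=1^{a_1}\,4$.
This port is the shortcut of~(b), which is the only remaining bridge at this fiber.
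The claim follows.

Gluing gives five cycles, each containing one of the edges~\eqref{eq:five}.
Their symmetric difference with~$Z$ is a Hamilton cycle of the layer.

\emph{Step 4: Connecting the layers.}
We connect consecutive layers with $x_3<a_3$ by moves of a letter~3 between blue ports of their fibers $F(a_1,0,0)$.
No blue port of these fibers has been used so far.
We let the top of~$w_3$ be~4 in the lower layer and~3 in the higher one, so the shortcuts are distinct.

The reflection that fixes the blocks 1 and~3 takes the layer $x_3=a_3$ to the layer $x_3=0$ for the sequence $(\alpha_1,\alpha_4,\alpha_3,\alpha_2)$.
So Step~3 gives a Hamilton cycle of this last layer.
In each of the layers $x_3=a_3-1$ and $x_3=a_3$, consider the fiber with $(x_1,x_2,x_4)=(a_1,0,a_4)$.
Its only mixed word is~$w_1$, so its cycle contains the blue pendant swap at $w_1=1^{a_1}2^{a_2}$.
These two edges form a bridge with two moves of a letter~3, and it remains to check that they are unused.

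In the layer $x_3=a_3-1$, the only blue edge used in this fiber is the port in~(a).
It is used only if $a_1\geq 2$, and then it is a different pendant swap.
In the layer $x_3=a_3$, the reflection takes the fiber to $F(0,0,a_2)$, in which Steps 1 and~3 use only red edges.
Gluing the cycles of all layers completes the proof.
\end{proof}

\section{Open questions}
\label{sec:open}

For a complete characterization of the Hamiltonian graphs~$\cF_\alpha$, it remains to treat four blocks of which at least one is a single point.
There is no Hamilton cycle if two opposite blocks are single points~\cite[Thm.~4]{AMV}.
In the other cases, parity plays a role.
For example, let $\alpha=(\alpha_1,\alpha_2,1,1)$ with $\alpha_1,\alpha_2\geq 2$, and consider the $\alpha_1$ nodes in which $w_1$ contains no letter~2.
Their red vertices have degree~2, so a Hamilton cycle uses all their recolorings.
The other edges at their blue vertices form a path on these $\alpha_1$ vertices, and the cycle must contain a perfect matching of this path.
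Hence $\alpha_1$ must be even, and by symmetry so must~$\alpha_2$.
Is this condition sufficient if $\alpha_1$ and~$\alpha_2$ are large?
Is there always a Hamilton cycle if one block is a single point and the other three are large?

Our proofs are constructive, but we have not tried to make them efficient.
For the alternating coloring, a Hamilton path can be generated in constant average time per triangulation~\cite[Thm.~6]{AMV}.
It would be interesting to achieve this for all colorings covered by Theorems~\ref{thm:main} and~\ref{thm:four}.

\end{document}
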